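\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lemma}[Defn]{Lemma}
\newtheorem{prop}[Defn]{Proposition}
\newtheorem{theorem}[Defn]{Theorem}
\newtheorem{Corollary}[Defn]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[Defn]{Remark}
\newtheorem{Example}[Defn]{Example}

\newcommand{\D}{\mathcal{D}_d}
\newcommand{\Hopf}{\mathsf{Hopf}^{\mathsf{bc,vol}}_k}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hPI}{\hat{\mathrm{PI}}}
\newcommand{\cPI}{\check{\mathrm{PI}}}

\title{Vanishing of the obstruction classes of homotopy-theoretic TQFT's}
\author{Claude}
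\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every homotopy-theoretic version of projective TQFT (projective HTQFT) lifts to an HTQFT, and that the lift is unique up to isomorphism and an Euler characteristic factor.
The reason is that the second cohomology of the cospan category of pointed finite CW-spaces vanishes, for every bound on the dimension and every coefficient group.
In particular, the two obstruction classes which M.~Kim associated with a Hopf algebra valued Brown functor are always trivial.
We solve both coboundary equations explicitly, and we remove the extensibility hypothesis from Kim's inversion formula for the cocycles.
As an application, we obtain HTQFT's from unbounded homology theories such as $K$-theory with finite coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to show that the obstruction class of a projective HTQFT always vanishes.
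Fix $d \in \{1,2,\dots\}\cup\{\infty\}$ and put
\[
\D = \mathsf{Cosp}^\simeq_{\leq d}(\mathsf{CW}^{\mathsf{fin}}_\ast).
\]
The objects of $\D$ are pointed finite CW-spaces of dimension at most $d-1$, and its morphisms are homotopy equivalence classes of cospans of dimension at most $d$.
Following Kim \cite{Kim}, we call a symmetric monoidal (projective) functor on $\D$ a (projective) HTQFT.

Let $\Hopf$ be the category of finite-dimensional bisemisimple bicommutative Hopf algebras over a field $k$.
From a $d$-dimensional $\Hopf$-valued Brown functor $E$, Kim constructed two projective HTQFT's, the cospanical path-integral $\hPI(E)$ and the spanical path-integral $\cPI(E)$.
They can be rescaled to functors exactly when their respective obstruction classes
\[
\hat{\mathds{O}}(E),\ \check{\mathds{O}}(E) \in H^2(\D;k^\ast)
\]
are trivial.
The main theorems of \cite{Kim} are two relations between these classes.
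For $d=\infty$ they read $\hat{\mathds{O}}(\Sigma^\ast E)=\check{\mathds{O}}(E)$ and $\hat{\mathds{O}}(E)=\check{\mathds{O}}(E)^{-1}$.
The second assumes that $E$ is \emph{properly extensible}, that is, of the form $E_+\circ\Sigma$ for a suitable Brown functor $E_+$.
Kim showed that the classes vanish in characteristic $2$, for bounded homology theories, and after dimension reduction of a properly extensible functor.
The general case is left open in \cite[Section 7]{Kim}.

We settle it by computing the whole group in which the classes lie.
The following theorem combines Corollaries \ref{cor:cohomology} and \ref{cor:lifts}.

\begin{main}
For every $d$ and every abelian group $G$, we have
\[
H^2(\D;G)=0, \qquad H^1(\D;G)\cong G .
\]
Consequently every projective HTQFT lifts to an HTQFT.
Its lifts are classified up to isomorphism by their value on $S^0$, which can be any invertible scalar.
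\end{main}

For the path-integrals we also determine the lifts.
Write $|A|=(\dim_kA)\cdot 1\in k^\ast$ for $A$ in $\Hopf$.
The next theorem follows from Theorem \ref{thm:explicit}.

\begin{main}
Let $k$ be any field and $E$ any $d$-dimensional $\Hopf$-valued Brown functor.
Then
\[
\hat{\mathds{O}}(E)=\check{\mathds{O}}(E)=1 .
\]
The lift of $\hPI(E)$ with value $t\in k^\ast$ on $S^0$ assigns to a pointed finite CW-complex $L$ with $\dim L\leq d$ the homotopy invariant
\[
z_t(L)=\prod_{n=0}^{\dim L} t_n^{\,c_n(L)}\cdot\prod_{n=1}^{\dim L}\bigl|\Ker\bigl(E(L^{(n-1)})\to E(L^{(n)})\bigr)\bigr|^{-1}.
\]
Here $L^{(n)}$ is the $n$-skeleton, $c_n(L)$ is the number of $n$-cells other than the basepoint, $t_0=t$ and $t_nt_{n+1}=|E(S^n)|$.
The invariants of the lifts of $\cPI(E)$ are $|E(L)|\cdot z_t(L)^{-1}$.
\end{main}

Both relations above are thus consequences of the vanishing.
Kim's second relation comes from an identity between cocycles, the inversion formula.
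We prove this identity for all Brown functors in Theorem \ref{thm:inversion}.

As an application, a homology theory whose coefficients lie in $\Hopf$ yields HTQFT's with no boundedness assumption.
In the bounded-below case, Kim's invariant is an alternating product of dimensions of homology Hopf algebras.
For $K$-theory with finite coefficients and $k$ of characteristic zero, no such formula is possible: the invariant of a lift is never a function of the homology Hopf algebras (Example \ref{ex:K}).

Apart from \cite{Kim}, the closest earlier results are the following.
Quinn's finite total homotopy TQFT \cite{Quinn} (see also \cite{FMP}) uses homotopy cardinalities to normalize the path-integral for a target space with finitely many nontrivial homotopy groups, all finite.
The Euler characteristic theories also appear in \cite{Quinn}.
Raptis and Steimle \cite{RS} proved that the loop space of the classifying space of a simplicial category of cospans of homotopy finite spaces is Waldhausen's $A(\ast)$.
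This suggests a $K$-theoretic approach to our first theorem when $d=\infty$, but it does not treat the dimension bounds in $\D$.
Steinebrunner \cite{Ste}, extending work of Tillmann \cite{Til}, showed that the classifying space of the surface category is the product of a circle and a $2$-connected space.
Together with the description of one-dimensional cospans in \cite{KimExt}, this gives the unpointed analogue of our cohomology computation for $d=1$ and ordinary cochains.

Our proof uses none of these results and is uniform in $d$.
A $2$-cocycle assigns a weight to each attachment of a cell, and we show that the total weight of a complex is a homotopy invariant.
The usual comparison of two complexes through a mapping cylinder is unavailable, because the cylinder may have dimension $d+1$.
Instead we insert the cells of each complex into the other, one dimension at a time.
This device comes from Tietze's theorem on group presentations and from J.~H.~C.~Whitehead's theory of elementary expansions \cite{Wh}.

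The contents are arranged in the following way.
In section \ref{sec:review}, we recall the cospan category and the path-integrals.
In subsection \ref{sub:weights}, we define the weights, and in subsection \ref{sub:invariance} we prove their invariance.
In section \ref{sec:cohomology}, we compute the cohomology and classify the lifts.
In subsections \ref{sub:inversion} and \ref{sub:solutions}, we prove the inversion formula and solve the coboundary equations of the path-integrals.
In subsection \ref{sub:homology}, we apply the results to homology theories.
Appendix \ref{app} fixes the conventions on cochains and projective functors.

\section{Cospans and path-integrals}
\label{sec:review}

In this section, we collect the definitions and known facts used later.

\subsection{The cospan category}

All CW-complexes are finite and come with chosen characteristic maps, and basepoints are vertices.
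A CW-space is a space which admits a CW-structure.
We write $K^+=K\amalg\{\mathrm{pt}\}$, and we identify $\ast\vee\ast$ and $\emptyset^+$ with the one-point space $\ast$.

A morphism $K_0\to K_1$ of $\D$ is a class $[K_0\xrightarrow{f_0}L\xleftarrow{f_1}K_1]$ of cospans of pointed CW-spaces with $\dim L\leq d$.
Two cospans are identified if some pointed homotopy equivalence of the middle spaces commutes with each leg up to pointed homotopy.
Composition is given by the double mapping cylinder, and the monoidal structure by the wedge sum \cite[Subsection 4.2]{Kim}.

Besides cellular approximation, we use three standard facts (see \cite[Chapter 0]{Hat} and \cite[Lemmas 3.6, 3.7]{Mil}).
\begin{enumerate}
\item[(T1)] If one of two maps with a common source is the inclusion of a subcomplex, then the projection from their double mapping cylinder to their pushout is a homotopy equivalence.
\item[(T2)] Let $(X,A)$, $(X',A)$ be CW-pairs. A homotopy equivalence $X\to X'$ which is the identity on $A$ is a homotopy equivalence rel $A$. By homotopy extension, $X\simeq X'$ rel $A$ already holds if the restriction to $A$ is homotopic to the inclusion.
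\item[(T3)] Let $f:X\to X'$ be a homotopy equivalence, and let $\phi:S^{n-1}\to X$, $\psi:S^{n-1}\to X'$ satisfy $f\phi\simeq\psi$. Then $f$ extends to a homotopy equivalence $X\cup_\phi e^n\to X'\cup_\psi e^n$.
\end{enumerate}

\begin{Defn}
For an object $K$ and an integer $0\leq n\leq d$, we define morphisms with source $\ast$ by
\[
u_K=[\ast\to K\xleftarrow{\id}K],\qquad b_n=[\ast\to (D^n)^+\hookleftarrow (S^{n-1})^+].
\]
Here $S^{-1}=\emptyset$, so that $b_0=[\ast\to S^0\leftarrow\ast]$.
\end{Defn}

We have $u_\ast=\id_\ast$, $u_K\vee u_{K'}=u_{K\vee K'}$ and $[K\to L\leftarrow Y]\circ u_K=[\ast\to L\leftarrow Y]$.

\subsection{Path-integrals of Brown functors}

The material of this subsection is needed only in section \ref{sec:Brown}.
A commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
B \ar[r,"g"] & D\\
A \ar[u,"f"] \ar[r,"f'"'] & C \ar[u,"g'"']
\end{tikzcd}
\end{equation}
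in an abelian category is \emph{exact} if the associated complex $A\to B\oplus C\to D$ is exact.
Equivalently, $\Ker f'\to\Ker g$ is an epimorphism and $\Cok f'\to\Cok g$ is a monomorphism.
The condition is symmetric in $B$ and $C$.

The category $\Hopf$ is abelian, and kernels, cokernels and images are taken in it.
Each of its morphisms $\xi:A\to B$ has a normalized integral $\mu_\xi:B\to A$, which is a linear map.
We need the following properties; see \cite{KimInt} and \cite[Corollaries 2.11, 3.6, Propositions 2.12, 2.14]{Kim}.
\begin{enumerate}
\item[(H1)] The scalar $|A|=(\dim_kA)\cdot1$ is nonzero and multiplicative in short exact sequences. Its inverse is the inverse volume $\sigma^A\circ\sigma_A$, the composite of the normalized integral and cointegral of $A$.
\item[(H2)] If the square \eqref{eq:square} is exact, then $\mu_{g'}\circ g=f'\circ\mu_f$.
\item[(H3)] For $A\xrightarrow{\xi}B\xrightarrow{\xi'}C$, let $\partial(\xi',\xi)$ be the composite $\Ker\xi'\to B\to\Cok\xi$. Then
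\[
\mu_\xi\circ\mu_{\xi'}=|\Img\partial(\xi',\xi)|^{-1}\cdot\mu_{\xi'\circ\xi}.
\]
\end{enumerate}
In \cite{Kim} the scalar in (H3) is written as $\sigma^{\Cok\xi}\circ\partial(\xi',\xi)\circ\sigma_{\Ker\xi'}$.
It equals the inverse volume of the image, because epimorphisms preserve normalized integrals and normalized cointegrals restrict along monomorphisms.

\begin{Defn}[\cite{Kim}]
A \emph{$d$-dimensional Brown functor} is a functor $E$ from the homotopy category of pointed CW-spaces of dimension at most $d$ to $\Hopf$ with two properties.
It takes finite wedge sums to biproducts, and it takes to an exact square every square which is homotopy equivalent to the square of inclusions of a pointed CW-triad $(X_0\cup X_1;X_0,X_1)$.
The dimension of the triad is not restricted.
\end{Defn}

In particular, within dimension $d$, the pushout of a subcomplex inclusion along a cellular map gives an exact square, and $E(A)\to E(X)\to E(X/A)$ is exact for a CW-pair $(X,A)$.

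\begin{Defn}[{\cite[Subsection 5.2]{Kim}}]\label{def:PI}
Let $a=[K_0\xrightarrow{f_0}L\xleftarrow{f_1}K_1]$ have cellular legs, and let $C=CK_0\cup L\cup CK_1$ be obtained by attaching reduced cones along both legs.
Let $p_i:C\to\Sigma K_i$ be the collapsing maps, and let $q_0$ be $p_0$ followed by the reversal of the suspension coordinate.
The \emph{cospanical} and \emph{spanical path-integrals} are given by
\begin{align*}
\hPI(E)(a)&=\mu_{E(f_1)}\circ E(f_0):E(K_0)\to E(K_1),\\
\cPI(E)(a)&=E(p_1)\circ\mu_{E(q_0)}:E(\Sigma K_0)\to E(\Sigma K_1).
\end{align*}
\end{Defn}

These are projective HTQFT's with values in the category $\mathsf{C}_k$, which has the objects of $\Hopf$ and whose morphisms are the nonzero multiples of the maps $\mu_{\xi'}\circ\xi$.
We denote their obstruction cocycles by $\hat\omega(E)$ and $\check\omega(E)$.

\section{Weights associated with a 2-cocycle}
\label{sec:weights}

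In this section, we construct a homotopy invariant of CW-pairs from a $2$-cocycle.
Fix an abelian group $G$, written additively, and a $2$-cocycle $\omega$ of $\D$ with coefficients in $G$, not necessarily monoidal.
Thus
\begin{equation}\label{eq:cocycle}
\omega(c\circ a,b)+\omega(c,a)=\omega(c,a\circ b)+\omega(a,b).
\end{equation}

\subsection{Weights of cell attachments}
\label{sub:weights}

For morphisms $b:\ast\to K$ and $a:K\to Y$, put
\[
\langle a,b\rangle=\omega(a,b)-\omega(a,u_K).
\]
Then $\langle a,u_K\rangle=0$.
Subtracting the instances of \eqref{eq:cocycle} for $b$ and for $u_K$ gives, for every $c:Y\to Y'$,
\begin{equation}\label{eq:bracket}
\langle c\circ a,b\rangle=\langle a,b\rangle+\langle c,a\circ b\rangle-\langle c,a\circ u_K\rangle .
\end{equation}

\begin{Defn}
Let $Y$ be an object of $\D$.
A \emph{$Y$-complex} is a pointed CW-complex $X$ of dimension at most $d$ with a pointed map $Y\to X$.
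For such an $X$ and an unpointed map $\phi:S^{n-1}\to X$ with $0\leq n\leq d$, put
\[
[X]=[\ast\to X\leftarrow Y],\qquad [X,\phi]=[(S^{n-1})^+\xrightarrow{\phi}X\leftarrow Y].
\]
A \emph{$Y$-pair} $(X,A)$ is a $Y$-complex $X$ with a subcomplex $A$ containing the image of $Y$.
An \emph{ordering} of $(X,A)$ is an enumeration $e_1,\dots,e_N$ of the cells outside $A$ such that each $X_i=A\cup e_1\cup\dots\cup e_i$ is a subcomplex.
\end{Defn}

Orderings exist, since one can list the cells by increasing dimension.
By (T1), if $\phi$ is the attaching map of an $n$-cell, then
\begin{equation}\label{eq:attach}
[X,\phi]\circ u_{(S^{n-1})^+}=[X],\qquad [X,\phi]\circ b_n=[X\cup_\phi e^n].
\end{equation}

\begin{Defn}
Let $s_n\in G$, $0\leq n\leq d$, be constants; they will be fixed in Lemma \ref{lem:expansion}.
For a $Y$-complex $X$ and $\phi:S^{n-1}\to X$, put
\[
h(X,\phi)=\langle[X,\phi],b_n\rangle+s_n .
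\]
The \emph{weight} of an ordered $Y$-pair $(X,A)$ with attaching maps $\phi_1,\dots,\phi_N$ is
\[
w(X,A)=\sum_{i=1}^N h(X_{i-1},\phi_i).
\]
\end{Defn}

Note that $h(X,\phi)$ depends only on the morphism $[X,\phi]$ of $\D$.

\begin{Lemma}\label{lem:gluing}
Let $Y$ be an object with a CW-structure, and let $(X,Y)$ be an ordered $Y$-pair whose structure map is the inclusion.
Let $W$ be a $Y'$-complex and $g:Y\to W$ a pointed map.
Suppose that the cells of $W$ and of $X\setminus Y$ make $W\cup_gX$ a CW-complex, as is the case for cellular $g$.
Put $c=[Y\xrightarrow{g}W\leftarrow Y']$.
Then the $Y'$-pair $(W\cup_gX,W)$ with the induced ordering satisfies
\[
w(W\cup_gX,W)=w(X,Y)+\langle c,[X]\rangle .
\]
\end{Lemma}

\begin{proof}
Let $\bar\phi_i$ be the attaching map in $W\cup_gX$ induced by $\phi_i$.
By (T1), we have $[W\cup_gX_{i-1},\bar\phi_i]=c\circ[X_{i-1},\phi_i]$.
Hence \eqref{eq:bracket} and \eqref{eq:attach} give
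\[
h(W\cup_gX_{i-1},\bar\phi_i)=h(X_{i-1},\phi_i)+\langle c,[X_i]\rangle-\langle c,[X_{i-1}]\rangle .
\]
Sum over $i$ and use $[X_0]=u_Y$.
\end{proof}

\begin{Defn}
Let $0\leq n<d$.
Give $D^n$ a CW-structure with $(n-1)$-skeleton $S^{n-1}$, and identify it with the lower hemisphere of $\partial D^{n+1}$ by the vertical projection.
Then $D^{n+1}$ has two further cells: the upper hemisphere, also parametrized by the vertical projection, and the interior.
For a $Y$-complex $W$ and a map $g:(D^n,S^{n-1})\to(W^{(n)},W^{(n-1)})$, we call $W\cup_gD^{n+1}$ the \emph{elementary expansion of $W$ along $g$}.
\end{Defn}

The new $n$-cell is attached by $g|_{S^{n-1}}$.
The vertical projection gives a deformation retraction onto $W$, whose composite with the characteristic map of this cell is $g$.

\begin{Lemma}\label{lem:expansion}
The constants $s_n$ can be chosen so that $w(W',W)=0$ for every object $Y$, every $Y$-complex $W$ and every elementary expansion $W'$ of $W$.
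\end{Lemma}

\begin{proof}
Put $Y_n=(D^n)^+$ and consider the $Y_n$-pair $((D^{n+1})^+,Y_n)$, which has exactly one ordering.
Its weight is the sum of $s_n+s_{n+1}$ and an element depending only on $\omega$ and $n$.
Set $s_0=0$ and define $s_{n+1}$ recursively so that this weight is zero.
The inclusion $Y_n\subset(D^{n+1})^+$ is a homotopy equivalence, so $[(D^{n+1})^+]=u_{Y_n}$.
When Lemma \ref{lem:gluing} is applied to this pair, both terms on its right-hand side therefore vanish.
\end{proof}

We keep this choice of the constants from now on.

\subsection{Invariance of weights}
\label{sub:invariance}

In this subsection, we show that the weight depends neither on the ordering nor on the cell structure.

\begin{prop}\label{prop:ordering}
The weight of a $Y$-pair is independent of the ordering.
In particular, for $Y$-pairs $(X,B)$ and $(B,A)$ we have
\begin{equation}\label{eq:additive}
w(X,A)=w(X,B)+w(B,A).
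\end{equation}
\end{prop}

\begin{proof}
For integers $0\leq m,n\leq d$, the pair $((D^m\amalg D^n)^+,(S^{m-1}\amalg S^{n-1})^+)$ has two orderings.
Let $\gamma_{m,n}$ be the weight with $D^m$ first, minus the weight with $D^n$ first.
The term $\langle c,[X]\rangle$ in Lemma \ref{lem:gluing} does not depend on the ordering.
Hence, for any $Y$-complex $W$ and any attaching maps $\phi:S^{m-1}\to W^{(m-1)}$ and $\psi:S^{n-1}\to W^{(n-1)}$,
\begin{equation}\label{eq:commutator}
h(W,\phi)+h(W\cup_\phi e^m,\psi)-h(W,\psi)-h(W\cup_\psi e^n,\phi)=\gamma_{m,n}.
\end{equation}

We claim that $\gamma_{m,n}=0$.
Taking $m=n$ and $\phi=\psi$ in \eqref{eq:commutator} gives $\gamma_{m,m}=0$.
Now let $n<d$.
Choose an elementary expansion $W'=W\cup e'\cup e''$ with $\dim e'=n$, and attach a further $m$-cell $e$ by a map $\phi$ into $W^{(m-1)}$.
By Lemma \ref{lem:expansion}, the ordering $(e,e',e'')$ has weight $h(W,\phi)$, and the ordering $(e',e'',e)$ has weight $h(W',\phi)$.
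These weights agree because $[W,\phi]=[W',\phi]$.
On the other hand, two applications of \eqref{eq:commutator} show that their difference is $\gamma_{m,n}+\gamma_{m,n+1}$.
Thus $\gamma_{m,n+1}=-\gamma_{m,n}$, and so $\gamma_{m,n}=\pm\gamma_{m,m}=0$ for all $n$.

The orderings of a pair are the linear extensions of the partial order generated by the relation ``$e$ meets the closure of $e'$''.
Any two linear extensions of a finite partial order are connected by transpositions of adjacent incomparable elements.
By \eqref{eq:commutator}, such a transposition preserves the weight.
\end{proof}

\begin{theorem}[Invariance of weights]\label{thm:invariance}
Let $(X,A)$ and $(X',A)$ be $Y$-pairs with the same $Y$-complex $A$.
If $X$ and $X'$ are homotopy equivalent rel $A$, then $w(X,A)=w(X',A)$.
\end{theorem}

\begin{proof}
Fix an integer $m$ with $1\leq m\leq d$.
By downward induction on $n=m,m-1,\dots,0$, we prove the assertion for all pairs whose cells outside $A$ have dimensions between $n$ and $m$.
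The case $n=0$, for all $m$, is the theorem.
Choose cellular maps $f:X\to X'$ and $f':X'\to X$ which are the identity on $A$ and are mutually inverse up to homotopy rel $A$.

\emph{The case $n=m$.}
Let $V$ be a component of $X$, and $V'$ the component of $X'$ containing $f(V)$.
Then $V\cap A=V'\cap A$, and $V$ and $V'$ have the same Euler characteristic.
So they contain the same number of cells outside $A$.
We can therefore list these cells as $e_1,\dots,e_N$ in $X$ and $e'_1,\dots,e'_N$ in $X'$ so that $f(e_i)$ and $e'_i$ lie in the same component.
Let $\phi_i,\phi'_i:S^{m-1}\to A$ be the attaching maps.
As maps to $X'$, both $\phi_i=f\phi_i$ and $\phi_i'=f\phi'_i$ extend over $D^m$, within the same component.
Hence $f\phi'_i\simeq\phi_i$ in $X'$.

Put $U=X\cup_AX'$, a $Y$-complex.
By (T3), $f$ extends successively to homotopy equivalences
\[
X\cup e'_1\cup\dots\cup e'_i\longrightarrow X'\cup e_1\cup\dots\cup e_i\qquad(0\leq i\leq N).
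\]
They commute with the maps from $Y$, and so
\[
[X\cup e'_1\cup\dots\cup e'_{i-1},\phi'_i]=[X'\cup e_1\cup\dots\cup e_{i-1},\phi_i].
\]
It follows that $w(U,X)=w(U,X')$.
Subtracting this from $w(U,A)$ and using \eqref{eq:additive}, we obtain $w(X,A)=w(X',A)$.

\emph{The case $n<m$.}
Put $P=A\cup X^{(n)}$, $P'=A\cup X'^{(n)}$ and $B=P\cup_AP'$.
Let $\Phi':D^n\to X'$ be the characteristic map of a cell $e'$ of $P'\setminus A$.
It maps $S^{n-1}$ into $A$, because there are no cells of dimension less than $n$ outside $A$.
In the elementary expansion of $X$ along $f'\Phi'$, the new $n$-cell thus has the same attaching map as $e'$, and we identify it with $e'$.
Performing these expansions for all $e'$ gives a $Y$-complex $\bar X$ containing $X$ and $B$.
It has a deformation retraction $\rho:\bar X\to X$ with $\rho|_{P'}=f'|_{P'}$.
Symmetrically, we obtain $\bar X'$ containing $X'$ and $B$, with a deformation retraction $\rho':\bar X'\to X'$ such that $\rho'|_P=f|_P$.
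The cells of $\bar X$ and $\bar X'$ outside $B$ have dimensions between $n+1$ and $m$.

Let $F:\bar X\to\bar X'$ be the composite of $f\rho$ with the inclusion of $X'$.
It is a homotopy equivalence.
The maps $\rho'F|_B$ and $\rho'|_B$ both equal $f$ on $P$.
On $P'$ they are $ff'$ and the inclusion, which are homotopic rel $A$.
Hence $\rho'F|_B\simeq\rho'|_B$.
Since $\rho'$ is a homotopy equivalence, $F|_B$ is homotopic to the inclusion, and (T2) gives $\bar X\simeq\bar X'$ rel $B$.
By the induction hypothesis, $w(\bar X,B)=w(\bar X',B)$.
Lemma \ref{lem:expansion} and \eqref{eq:additive} now give
\[
w(X,A)=w(\bar X,B)+w(B,A)=w(\bar X',B)+w(B,A)=w(X',A).\qedhere
\]
\end{proof}

\begin{Defn}\label{def:wb}
Fix a CW-structure on each object $Y$.
Every morphism $b:\ast\to Y$ has the form $[X]$ for a complex $X$ containing $Y$ as a subcomplex.
Indeed, one can take the mapping cylinder of a cellular leg, whose dimension is at most $d$ because $\dim Y\leq d-1$.
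We put $w(b)=w(X,Y)$.
This is well defined by (T2) and Theorem \ref{thm:invariance}.
\end{Defn}

\begin{Corollary}\label{cor:wcomp}
We have $w(u_Y)=0$.
For $b:\ast\to Y$ and $c:Y\to Y'$, we have
\[
w(c\circ b)=w(c\circ u_Y)+w(b)+\langle c,b\rangle .
\]
\end{Corollary}

\begin{proof}
For the first claim, take $X=Y$.
For the second, write $b=[X]$ with $Y\subset X$, and $c=[Y\xrightarrow{g}W\hookleftarrow Y']$ with $g$ cellular and $Y'$ a subcomplex.
Then $c\circ u_Y=[W]$ and $c\circ b=[W\cup_gX]$.
Apply \eqref{eq:additive} to $Y'\subset W\subset W\cup_gX$, and then Lemma \ref{lem:gluing}.
\end{proof}

\section{Obstruction classes of projective HTQFT's}
\label{sec:cohomology}

In this section, we use the weights to solve the coboundary equation of an arbitrary $2$-cocycle, and we describe all the solutions.

\subsection{The coboundary equation}

\begin{Example}
For $a=[K_0\to L\leftarrow K_1]$, let $\chi(a)=\chi(L)-\chi(K_1)$ be the difference of Euler characteristics.
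This is a monoidal $1$-cocycle with coefficients in $\mathbb{Z}$, and it satisfies $\chi(u_K)=0$ and $\chi(b_0)=1$.
\end{Example}

\begin{Lemma}\label{lem:unique}
Let $\lambda$ be a $1$-cocycle of $\D$ such that $\lambda(b_0)=0$ and $\lambda(u_K)=0$ for all $K$.
Then $\lambda=0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:attach}, we have $\lambda([X\cup_\phi e^n])=\lambda([X])+\lambda(b_n)$.
An elementary expansion does not change $[X]$, so $\lambda(b_n)+\lambda(b_{n+1})=0$ for $n<d$.
Thus every $\lambda(b_n)$ is zero.
As in Definition \ref{def:wb}, every morphism $\ast\to Y$ arises from $u_Y$ by attaching cells, so $\lambda$ vanishes on it.
Finally, $\lambda(a)=\lambda(a\circ u_K)=0$ for every $a:K\to Y$.
\end{proof}

\begin{theorem}[Vanishing theorem]\label{thm:vanishing}
Let $\omega$ be a $2$-cocycle of $\D$ with coefficients in $G$ such that $\omega(\id_\ast,\id_\ast)=0$, and let $t\in G$.
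There is a unique $1$-cochain $\theta$ such that
\[
\delta\theta=\omega,\qquad\theta(b_0)=t,\qquad\theta(u_K)=0\ \text{ for all }K.
\]
If $\omega$ is monoidal, then so is $\theta$.
\end{theorem}

\begin{proof}
Uniqueness is Lemma \ref{lem:unique}.
For $a:K\to Y$, put
\[
\theta_0(a)=\omega(a,u_K)-w(a\circ u_K).
\]
Let $c:Y\to Y'$.
Corollary \ref{cor:wcomp} with $b=a\circ u_K$, followed by \eqref{eq:cocycle}, gives
\begin{align*}
\theta_0(c)+\theta_0(a)-\theta_0(c\circ a)
&=\omega(c,u_Y)+\omega(a,u_K)-\omega(c\circ a,u_K)+\langle c,a\circ u_K\rangle\\
&=\omega(a,u_K)-\omega(c\circ a,u_K)+\omega(c,a\circ u_K)\\
&=\omega(c,a).
\end{align*}
Applying \eqref{eq:cocycle} to $(u_K,\id_\ast,\id_\ast)$, we also get $\theta_0(u_K)=\omega(u_K,\id_\ast)=\omega(\id_\ast,\id_\ast)=0$.
Hence $\theta=\theta_0+\chi\cdot(t-\theta_0(b_0))$ satisfies the three conditions.

Suppose that $\omega$ is monoidal, and put $\Delta(a,a')=\theta(a\vee a')-\theta(a)-\theta(a')$.
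Then
\[
\Delta(c\circ a,c'\circ a')=\Delta(c,c')+\Delta(a,a'),\qquad\Delta(u_K,u_{K'})=0 .
\]
In particular, $\Delta(b,\id_{K'})=\Delta(b,u_{K'})$ for every $b$ with source $\ast$.
So the $1$-cocycle $\Delta(-,\id_{K'})$ vanishes on every $u_K$.
Since $b_0\vee\id_\ast=b_0$, it also vanishes on $b_0$:
\[
\Delta(b_0,\id_{K'})=\Delta(b_0,u_{K'})=\Delta(u_\ast,u_{K'})+\Delta(b_0,\id_\ast)=0 .
\]
Lemma \ref{lem:unique} gives $\Delta(-,\id_{K'})=0$, and in the same way $\Delta(\id_K,-)=0$.
Since $(a,a')=(a,\id)\circ(\id,a')$, we conclude that $\Delta=0$.
\end{proof}

\begin{Corollary}\label{cor:cohomology}
For every abelian group $G$, we have $H^2(\D;G)=0$, and evaluation on $b_0$ is an isomorphism $H^1(\D;G)\to G$.
This holds both for the cohomology of monoidal cochains and for that of all cochains.
\end{Corollary}

\begin{proof}
A monoidal $2$-cocycle satisfies $\omega(\id_\ast,\id_\ast)=2\omega(\id_\ast,\id_\ast)$, so Theorem \ref{thm:vanishing} applies to it.
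From a general $2$-cocycle we first subtract the constant $\omega(\id_\ast,\id_\ast)$, which is the coboundary of a constant.
This proves the first claim.

Coboundaries vanish on the endomorphism $b_0$, and $\chi\cdot t$ has the value $t$ on it.
So the evaluation is well defined and surjective.
Let $\lambda$ be a $1$-cocycle with $\lambda(b_0)=0$, and put $\eta(K)=-\lambda(u_K)$.
Then $\lambda=\delta\eta$ by Lemma \ref{lem:unique}, and $\eta$ is monoidal if $\lambda$ is.
\end{proof}

\begin{remark}
No argument in section \ref{sec:weights} or in this subsection uses that $\ast$ is a terminal space.
Replace $\ast$, $\vee$ and $K^+$ by $\emptyset$, $\amalg$ and $K$, so that $b_0=[\emptyset\to\mathrm{pt}\leftarrow\emptyset]$.
The same proofs then give Theorem \ref{thm:vanishing} and Corollary \ref{cor:cohomology} for cospans of unpointed CW-spaces.
\end{remark}

\subsection{Classification of lifts}

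Let $\mathcal{E}$ be a symmetric monoidal category as in appendix \ref{app}, and write its group of scalars $G=\mathrm{End}_{\mathcal{E}}(\mathds{1})$ multiplicatively.
For a projective HTQFT $F$, put $F(L)=F([\ast\to L\leftarrow\ast])\in G$ when a scalar is meant, and call it the \emph{value} of $F$ on $L$.

\begin{Corollary}\label{cor:lifts}
Let $F:\D\to\mathcal{E}$ be any projective HTQFT.
For every $t\in G$, there is a lift of $F$ with value $t$ on $S^0$.
Two lifts are monoidally isomorphic if and only if their values on $S^0$ agree.
In particular, if $Z$ is one lift, then every lift is isomorphic to $a\mapsto s^{\chi(a)}Z(a)$ for a unique $s\in G$.
\end{Corollary}

\begin{proof}
Theorem \ref{thm:vanishing} gives a monoidal $\theta$ with $\delta\theta=\omega(F)$ and $\theta(b_0)=t^{-1}F(b_0)$.
Then $\theta^{-1}\cdot F$ is the required lift.

If $\theta^{-1}\cdot F$ and $\theta'^{-1}\cdot F$ have the same value on $S^0$, then $\theta'/\theta$ is a monoidal $1$-cocycle which is trivial on $b_0$.
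By Corollary \ref{cor:cohomology}, it equals $\delta\eta$ for a monoidal $0$-cochain $\eta$.
The morphisms $\eta(K)\cdot\id$ form a monoidal natural isomorphism between the two lifts.
Conversely, isomorphic lifts have equal values on endomorphisms of $\ast$.
The last claim follows from $\chi(b_0)=1$.
\end{proof}

\section{Obstruction cocycles associated with Brown functors}
\label{sec:Brown}

In this section, we make the preceding results explicit for the path-integrals.
Let $E$ be an arbitrary $d$-dimensional $\Hopf$-valued Brown functor.
Cochains now have coefficients in the multiplicative group $k^\ast$, and $C(f)$ denotes the reduced mapping cone of $f$.

\subsection{Inversion formula}
\label{sub:inversion}

Take composable morphisms with cellular legs,
\[
a=[K_0\xrightarrow{f_0}L\xleftarrow{f_1}K_1],\qquad a'=[K_1\xrightarrow{f'_1}L'\xleftarrow{f'_2}K_2].
\]
Let $L''$ be the double mapping cylinder of $f_1$ and $f'_1$, with inclusions $g:L\to L''$ and $g':L'\to L''$.
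Put
\[
A=C(f'_2)=L'\cup CK_2,\qquad B=C(g'f'_2)=L''\cup CK_2 .
\]
Then $A$ is a subcomplex of $B$, and $B/A=C(f_1)$.
Let $j:A\to B$ be the inclusion and $\pi:B\to B/A$ the projection.
All these complexes have dimension at most $d$.

\begin{prop}\label{prop:cocycles}
We have
\[
\hat\omega(E)(a',a)=|\Ker E(j)|^{-1},\qquad\check\omega(E)(a',a)=|\Cok E(\pi)|^{-1}.
\]
\end{prop}

\begin{proof}
The square formed by $K_1,L,L',L''$ induces an exact square.
By (H2),
\[
\hPI(E)(a')\circ\hPI(E)(a)=\mu_{E(f'_2)}\circ\mu_{E(g')}\circ E(gf_0).
\]
Hence (H3) gives $\hat\omega(E)(a',a)=|\Img\partial(E(g'),E(f'_2))|^{-1}$.
The sequence $E(K_2)\to E(L')\to E(A)$ is exact, so $\Cok E(f'_2)$ embeds in $E(A)$.
The image in question is therefore isomorphic to the image of $\Ker E(g')$ in $E(A)$.
The triad $(B;L'',A)$ has intersection $L'$, and the exactness of its square shows that this image is $\Ker E(j)$.
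This proves the first formula.

For the second, let $C$, $C'$, $C''$ be the complexes of Definition \ref{def:PI} for $a$, $a'$, $a'\circ a$.
Denote the three spans by
\[
\Sigma K_0\xleftarrow{q_0}C\xrightarrow{p_1}\Sigma K_1,\quad
\Sigma K_1\xleftarrow{q'_1}C'\xrightarrow{p'_2}\Sigma K_2,\quad
\Sigma K_0\xleftarrow{q''_0}C''\xrightarrow{p''_2}\Sigma K_2 .
\]
The subcomplexes $P=CK_0\cup L$ and $A$ of $C''=CK_0\cup B$ meet only in the basepoint.
We have $C''/A=C$, $C''/P=C'$ and $C''/(P\cup A)=\Sigma K_1$, and the quotient maps form a commutative square
\[
\begin{tikzcd}
C \ar[r,"p_1"] & \Sigma K_1\\
C'' \ar[u,"l"] \ar[r,"l'"'] & C' \ar[u,"q'_1"']
\end{tikzcd}
\]
The reversal in $q'_1$ is needed because the two cones on $K_1$ have their vertices at opposite ends of the cylinder in $L''$.
Moreover, $q_0l=q''_0$ and $p'_2l'=p''_2$.
Collapsing the cones $CA$ and $CP$ shows that the square is homotopy equivalent to that of the triad
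\[
(C''\cup CA\cup CP;\ C''\cup CA,\ C''\cup CP).
\]
So it induces an exact square, and (H2) gives
\[
\cPI(E)(a')\circ\cPI(E)(a)=E(p''_2)\circ\mu_{E(l)}\circ\mu_{E(q_0)}.
\]
By (H3), we get $\check\omega(E)(a',a)=|\Img\partial(E(q_0),E(l))|^{-1}$.

Now $B/A$ is a subcomplex of $C$ with quotient $\Sigma K_0$.
Hence $\Ker E(q_0)$ is the image of $E(B/A)\to E(C)$, and $\Img\partial(E(q_0),E(l))$ is the image of the induced morphism $\Cok E(\pi)\to\Cok E(l)$.
This morphism is a monomorphism, because $C$ is the pushout of the inclusion $B\subset C''$ along $\pi$.
The second formula follows.
\end{proof}

Recall from \cite[Definition 7.5]{Kim} the monoidal $1$-cochain $\theta(E)$ given by $\theta(E)(a)=|E(C(f_1))|^{-1}$.
For properly extensible $E$, the next result is \cite[Theorem 7.8]{Kim}.

\begin{theorem}[Inversion formula]\label{thm:inversion}
Every $d$-dimensional $\Hopf$-valued Brown functor $E$ satisfies
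\[
\hat\omega(E)\cdot\check\omega(E)=\delta(\theta(E)).
\]
\end{theorem}

\begin{proof}
Apply (H1) to the exact sequence
\[
k\to\Ker E(j)\to E(A)\to E(B)\to E(B/A)\to\Cok E(\pi)\to k .
\]
By Proposition \ref{prop:cocycles}, the value of $\hat\omega(E)\cdot\check\omega(E)$ on $(a',a)$ is
\[
|E(A)|^{-1}\cdot|E(B)|\cdot|E(B/A)|^{-1}=\theta(E)(a')\cdot\theta(E)(a'\circ a)^{-1}\cdot\theta(E)(a).\qedhere
\]
\end{proof}

\begin{remark}
The proofs of \cite[Corollaries 7.10, 7.15, 7.16 and Theorem 7.21]{Kim} use proper extensibility only through the inversion formula.
These results, including the formulae for the dimension reduction, therefore hold for all Brown functors.
\end{remark}

\subsection{Explicit solutions}
\label{sub:solutions}

\begin{Defn}
For $t\in k^\ast$, put $t_0=t$ and $t_{n+1}=|E(S^n)|\cdot t_n^{-1}$ for $0\leq n<d$.
Let $L$ be a pointed CW-complex with $\dim L\leq d$, having $c_n(L)$ cells of dimension $n$ other than the basepoint.
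We define
\[
z_t(L)=\prod_{n=0}^{\dim L}t_n^{\,c_n(L)}\cdot\prod_{n=1}^{\dim L}\bigl|\Ker\bigl(E(L^{(n-1)})\to E(L^{(n)})\bigr)\bigr|^{-1}\in k^\ast .
\]
\end{Defn}

\begin{Lemma}\label{lem:z}
Let $\zeta$ be a $k^\ast$-valued homotopy invariant of pointed CW-complexes of dimension at most $d$ which is multiplicative under wedge sums.
Suppose that
\begin{equation}\label{eq:cone}
\zeta(K)\cdot\zeta(C(f))=|\Ker E(f)|\cdot\zeta(L)
\end{equation}
for all pointed cellular maps $f:K\to L$ with $\dim K\leq d-1$ and $\dim L\leq d$.
Then $\zeta=z_t$ for $t=\zeta(S^0)$.
\end{Lemma}

\begin{proof}
For the map $S^n\to\ast$, equation \eqref{eq:cone} reads $\zeta(S^n)\zeta(S^{n+1})=|E(S^n)|$.
So $\zeta(S^n)=t_n$.
The skeleton $L^{(0)}$ is a wedge of $c_0(L)$ copies of $S^0$.
For $n\geq1$, the mapping cone of $L^{(n-1)}\subset L^{(n)}$ is homotopy equivalent to a wedge of $c_n(L)$ copies of $S^n$.
Applying \eqref{eq:cone} to these inclusions in turn gives the formula.
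\end{proof}

\begin{theorem}\label{thm:explicit}
We have $\hat{\mathds{O}}(E)=\check{\mathds{O}}(E)=1$.
For every $t\in k^\ast$, the scalar $z_t(L)$ is a homotopy invariant of $L$, and the formulae
\begin{align*}
\hat Z_t(a)&=z_t(C(f_1))\cdot\hPI(E)(a),\\
\check Z_t(a)&=\frac{|E(C(f_1))|}{z_t(C(f_1))}\cdot\cPI(E)(a),
\end{align*}
for $a=[K_0\xrightarrow{f_0}L\xleftarrow{f_1}K_1]$, define $\mathsf{C}_k$-valued HTQFT's on $\D$.
Every lift of $\hPI(E)$ is monoidally isomorphic to exactly one $\hat Z_t$, and every lift of $\cPI(E)$ to exactly one $\check Z_t$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:vanishing}, there is a monoidal $\theta$ with $\delta\theta=\hat\omega(E)$, $\theta(u_K)=1$ and $\theta(b_0)=t^{-1}$.
Put $\zeta(L)=\theta([\ast\to L\leftarrow\ast])^{-1}$.
This is a homotopy invariant, it is multiplicative under wedge sums, and $\zeta(S^0)=t$.

Let $v_K=[K\to\ast\leftarrow\ast]$.
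Proposition \ref{prop:cocycles} gives
\[
\hat\omega(E)(a,u_{K_0})=1,\qquad\hat\omega(E)(v_{K_1},a)=1
\]
for every $a:K_0\to K_1$.
Indeed, $j$ is a homotopy equivalence in the first case, and $A=\ast$ in the second.
Since $v_K\circ u_K=\id_\ast$, it follows that $\theta(v_K)=1$.
Therefore
\begin{equation}\label{eq:theta}
\theta(a)=\theta(v_{K_1}\circ a\circ u_{K_0})=\zeta(C(f_1))^{-1}.
\end{equation}

Given $f:K\to L$ as in Lemma \ref{lem:z}, take $a=[\ast\to L\xleftarrow{f}K]$ and $a'=[K\xrightarrow{\id}K\leftarrow\ast]$.
Then $a'\circ a=[\ast\to L\leftarrow\ast]$, and $j$ is the inclusion of $K$ in the mapping cylinder of $f$.
By Proposition \ref{prop:cocycles} and \eqref{eq:theta}, the equation $\delta\theta(a',a)=\hat\omega(E)(a',a)$ is precisely \eqref{eq:cone}.
Hence $\zeta=z_t$.
So $z_t$ is a homotopy invariant, and $\hat Z_t=\theta^{-1}\cdot\hPI(E)$ is a lift.

By Theorem \ref{thm:inversion}, the monoidal cochain $\theta(E)\cdot\theta^{-1}$ has coboundary $\check\omega(E)$.
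The corresponding lift is $\check Z_t$.
Finally, the values of $\hat Z_t$ and $\check Z_t$ on $S^0$ are $t$ and $|E(S^0)|\cdot t^{-1}$, so Corollary \ref{cor:lifts} gives the classification.
\end{proof}

\begin{remark}
If $a=[K_0\xrightarrow{f}K_1\xleftarrow{\id}K_1]$, then the mapping cone of the second leg is contractible, and $\hat Z_t(a)=E(f)$.
Thus $\hat Z_t$ extends the restriction of $E$ to spaces of dimension at most $d-1$.
\end{remark}

\subsection{Unbounded homology theories}
\label{sub:homology}

In this subsection, we compare Theorem \ref{thm:explicit} with the bounded-below case treated in \cite{Kim}, and we give two examples outside that case.

Let $\widetilde E_\bullet$ be a reduced homology theory with values in bicommutative Hopf algebras over $k$.
Suppose that $\widetilde E_i(S^0)$ lies in $\Hopf$ for all integers $i$ with $q-d\leq i\leq q$.
Then $\widetilde E_q$ restricts to a $d$-dimensional $\Hopf$-valued Brown functor \cite[Subsection 4.1]{Kim}.

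\begin{Corollary}
Under this assumption alone, there are $\mathsf{C}_k$-valued HTQFT's on $\D$ which lift the two path-integrals of $\widetilde E_q$.
They assign $\widetilde E_q(K)$ and $\widetilde E_q(\Sigma K)\cong\widetilde E_{q-1}(K)$, respectively, to an object $K$.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{thm:explicit} to the restriction of $\widetilde E_q$.
\end{proof}

\begin{Example}
Suppose that $d=\infty$ and that $\widetilde E_\bullet$ is bounded below.
By the long exact sequence of a mapping cone, the finite product
\[
\zeta(L)=\prod_{l\geq0}|\widetilde E_{q-l}(L)|^{(-1)^l}
\]
satisfies \eqref{eq:cone}.
Hence $\zeta=z_t$ for $t=\zeta(S^0)$, and $\hat Z_t$ is the HTQFT of \cite[Corollary 7.35]{Kim}.
For ordinary homology and $q=1$, Kim identifies it with the untwisted abelian Dijkgraaf--Witten theory.
\end{Example}

\begin{Example}\label{ex:K}
Let $k$ have characteristic zero, let $r\geq2$ and $d=\infty$.
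Let $E(L)$ be the group Hopf algebra of the reduced complex $K$-homology group $\widetilde{KU}_0(L;\mathbb{Z}/r)$.
This homology theory is bounded in neither direction.
We have $|E(S^n)|=r$ for even $n$ and $|E(S^n)|=1$ for odd $n$, so that
\[
z_t(S^{2i})=t\,r^{-i},\qquad z_t(S^{2i+1})=t^{-1}r^{i+1}.
\]
The skeletal inclusions of $\mathbb{C}P^n$ induce monomorphisms, and hence $z_t(\mathbb{C}P^n)=t^n\,r^{-n(n+1)/2}$.

The spheres $S^0$ and $S^2$ have the same Euler characteristic and isomorphic $K$-homology in every degree.
Nevertheless $z_t(S^0)\neq z_t(S^2)$ for every $t$.
By Theorem \ref{thm:explicit}, no lift of either path-integral has an invariant determined by the homology Hopf algebras and the Euler characteristic.
\end{Example}

\begin{Example}
Let $k$ have characteristic zero, let $q\geq2$, and let $E(L)$ be the group Hopf algebra of the stable homotopy group $\widetilde\pi^s_q(L)$.
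This is a $(q-1)$-dimensional Brown functor.
The alternating product above is undefined, because $\widetilde\pi^s_0(S^0)$ is infinite.
In \cite[Example 7.14]{Kim} the tensor product of the two path-integrals is lifted, while Theorem \ref{thm:explicit} lifts each factor.

For $q=3$, we have $|E(S^0)|=24$ and $|E(S^1)|=2$, so $t_1=24/t$ and $t_2=t/12$.
Let $L=S^1\cup_re^2$, where the attaching map has degree $r$.
The kernel of $\widetilde\pi^s_3(S^1)\to\widetilde\pi^s_3(L)$ is $r\cdot\mathbb{Z}/2$.
Thus $z_t(L)=2$ for even $r$, and $z_t(L)=1$ for odd $r$.
\end{Example}

\appendix
\section{Cochains and projective functors}
\label{app}

In this appendix, we recall the conventions of \cite[Appendix A]{Kim} for the category $\D$.

\begin{Defn}
Let $G$ be an abelian group.
A \emph{$0$-cochain} is a $G$-valued function on objects.
For $q\geq1$, a \emph{$q$-cochain} is a $G$-valued function on composable $q$-tuples of morphisms.
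The coboundary is that of the nerve.
In low degrees, for $a:K\to Y$ and $c:Y\to Y'$,
\[
\delta\eta(a)=\eta(K)-\eta(Y),\qquad\delta\theta(c,a)=\theta(c)+\theta(a)-\theta(c\circ a),
\]
and the equation $\delta\omega=0$ is \eqref{eq:cocycle}.
A cochain is \emph{monoidal} if its value on the termwise wedge sum of two tuples (or two objects) is the sum of its values on them.
The monoidal cochains form a subcomplex, whose cohomology is the group $H^q(\D;G)$ of \cite{Kim}.
\end{Defn}

Let $\mathcal{E}$ be a symmetric monoidal category in which $G=\mathrm{End}_{\mathcal{E}}(\mathds{1})$ is a group acting freely on every morphism set.
The category $\mathsf{C}_k$ is an example, with $G=k^\ast$.

\begin{Defn}
A \emph{projective HTQFT} $F:\D\to\mathcal{E}$ is an assignment on objects and morphisms which preserves identities and satisfies
\[
F(c)\circ F(a)=\omega(F)(c,a)\cdot F(c\circ a)
\]
for scalars $\omega(F)(c,a)\in G$.
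It is equipped with an isomorphism $F(\ast)\cong\mathds{1}$ and natural isomorphisms $F(K)\otimes F(K')\cong F(K\vee K')$ compatible with associators, unitors and symmetries.
The cochain $\omega(F)$ is a monoidal $2$-cocycle, and its class is the \emph{obstruction class} of $F$.
A \emph{lift} of $F$ is an assignment $\theta^{-1}\cdot F:a\mapsto\theta(a)^{-1}F(a)$, where $\theta$ is a monoidal $1$-cochain with $\delta\theta=\omega(F)$.
\end{Defn}

\begin{remark}
A lift is a symmetric monoidal functor.
The only point to check is that $\theta$ is trivial on associators, unitors and symmetries.
Consider a naturality square $\gamma'\circ a=a'\circ\gamma$ for one of these constraints.
Both $F$ and $\theta^{-1}\cdot F$ take it to a commutative square, and $\theta(a)=\theta(a')$ because $\theta$ is monoidal.
Hence $\theta(\gamma')=\theta(\gamma)$.
If $a$ and $a'$ are built from the morphisms $u_K$, then $\gamma=\id_\ast$, and so $\theta(\gamma')=1$.
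\end{remark}

\end{document}
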